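\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\La}{\mathrm{lg}}
\newcommand{\Sm}{\mathrm{sm}}
\newcommand{\z}{\mathbf{z}}
\def\d{{\rm d}}

\begin{document}
\parindent=0pt

\title[2D wave--Klein-Gordon system with one large field]{Global existence and sharp thresholds for the 2D wave--Klein-Gordon system with one large field}
\author{Claude}
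\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D wave--Klein-Gordon system coupled through the null forms $Q_0$ and $Q_{\alpha\beta}$, for which Dong, Ma and Yuan proved small data global existence. We show that only one of the two fields has to be small. The other may have any size $K$, and the solution is still global, decays at the linear rates in time and scatters.

We also construct blow-up solutions which show how small the second field must be. For the coupling by $Q_0$ the threshold is $\exp(-\Theta(K))$ when the wave is large, and $\exp(-\Theta(K\log K))$ when the Klein-Gordon field is large. The logarithm is produced by a parametric resonance.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}
This article concerns the system
\begin{equation}\label{sys}
-\Box w=\cQ_1(w,v),\qquad -\Box v+v=\cQ_2(w,v),\qquad (t,x)\in[0,\infty)\times\R^2,
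\end{equation}
where $\Box=-\partial_t^2+\partial_1^2+\partial_2^2$, $\cQ_j=C_jQ_0+C_j^{\alpha\beta}Q_{\alpha\beta}$ with real coefficients, and
\[
Q_0(w,v)=\partial_\alpha w\,\partial^\alpha v,\qquad Q_{\alpha\beta}(w,v)=\partial_\alpha w\,\partial_\beta v-\partial_\alpha v\,\partial_\beta w .
\]
The Cauchy data are
\begin{equation}\label{data}
(w,\partial_tw)_{|t=0}=\vec w_0=(w_0,w_1),\qquad (v,\partial_tv)_{|t=0}=\vec v_0=(v_0,v_1).
\end{equation}
Dong, Ma and Yuan \cite{DMY} proved that the solution is global when both $\vec w_0$ and $\vec v_0$ are small. On the other hand, $(W,0)$ and $(0,V)$ solve \eqref{sys} for every free wave $W$ and every free Klein-Gordon field $V$, whatever their size. We ask whether these large solutions are stable, and how large their neighborhoods of stability are.

\subsection{Main results}
Fix an integer $N\ge10$ and set
\begin{align*}
\|\vec w_0\|_{\rm W}&=\sum_{k\le N+1}\|\jb{x}^k\nabla^kw_0\|_{L^1\cap L^2}+\sum_{k\le N}\|\jb{x}^{k+1}\nabla^kw_1\|_{L^1\cap L^2},\\
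\|\vec v_0\|_{\rm KG}&=\|\jb{x}^{N+2}v_0\|_{H^{N+1}}+\|\jb{x}^{N+2}v_1\|_{H^N}.
\end{align*}
Solutions are taken in $C_tH^{N+1}\cap C^1_tH^N$. Let $\vartheta=1$ if $\cQ_2$ is a multiple of $Q_0$, and $\vartheta=2$ otherwise.

\begin{theorem}\label{thm:main}
There is $C_*>0$, depending only on $N$ and the coefficients, with the following property. Let $K\ge2$, $a=\|\vec w_0\|_{\rm W}$, $b=\|\vec v_0\|_{\rm KG}$, and assume one of the conditions
\begin{align*}
{\rm(A)}\quad& a\le K,\quad b\le M^{-C_*},\quad\text{where }M=\exp(K^\vartheta);\\
{\rm(B)}\quad& b\le K,\quad a\le M^{-C_*},\quad\text{where }M=\exp(K\log K).
\end{align*}
Then \eqref{sys}--\eqref{data} has a global solution, and
\begin{equation}\label{decay}
|w|+\jb{t-|x|}|\partial w|\le M^{C_*}a\jb{t}^{-\frac12},\qquad |v|\le M^{C_*}b\jb{t+|x|}^{-1}.
\end{equation}
Moreover, there are a free wave $w^+$ and a free Klein-Gordon field $v^+$ such that
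\[
\big\|\big(\partial(w-w^+),\partial(v-v^+),v-v^+\big)(t)\big\|_{H^{N-1}}\le M^{C_*}ab\jb{t}^{-\frac25}.
\]
\end{theorem}

\begin{theorem}\label{thm:blow}
Assume $C_1C_2\ne0$. There is $c>0$ such that, for all large $K$, there exist smooth data without a global solution in each of the following classes:
\begin{enumerate}
\item[(i)] $\|\vec w_0\|_{\rm W}\le K$ and $\|\vec v_0\|_{\rm KG}\le e^{-cK}$;
\item[(ii)] $\|\vec v_0\|_{\rm KG}\le K$ and $\|\vec w_0\|_{\rm W}\le e^{-cK}$;
\item[(iii)] $\|\vec v_0\|_{\rm KG}\le K$ and $\|\vec w_0\|_{\rm W}\le e^{-cK\log K}$, provided all $C_j^{\alpha\beta}$ vanish.
\end{enumerate}
\end{theorem}

Let $\varepsilon_{\rm W}(K)$ be the supremum of all $\varepsilon$ such that $\|\vec w_0\|_{\rm W}\le K$ and $\|\vec v_0\|_{\rm KG}\le\varepsilon$ imply global existence. Define $\varepsilon_{\rm KG}(K)$ by exchanging the two fields.

\begin{corollary}
If $\cQ_1$ and $\cQ_2$ are nonzero multiples of $Q_0$, then as $K\to\infty$
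\[
\log\frac1{\varepsilon_{\rm W}(K)}\asymp K,\qquad \log\frac1{\varepsilon_{\rm KG}(K)}\asymp K\log K .
\]
\end{corollary}

\begin{remark}
For general coefficients with $C_1C_2\neq0$ we obtain only
\[
K\lesssim\log(1/\varepsilon_{\rm W})\lesssim K^\vartheta,\qquad K\lesssim\log(1/\varepsilon_{\rm KG})\lesssim K\log K.
\]
In particular, we do not know the correct power of $K$ in case (A) when $\vartheta=2$.
\end{remark}

\begin{remark}
The norm $\|\cdot\|_{\rm W}$ is the one used in \cite{DMY}, where $N\ge14$. The Klein-Gordon norm displayed there has smaller weights on the low derivatives than ours. However, the proof in \cite{DMY} starts from the energies of $N$ vector fields applied to $v$, and their finiteness requires $\jb{x}^N\vec v_0\in L^2$. For instance, $(t\partial_1+x_1\partial_t)^2v$ contains $-x_1^2v_0$ at $t=0$; see also the introduction of \cite{Cheng}. Once this requirement is included, the hypotheses of \cite{DMY} imply ours with $N=10$ and $K=2$. Theorem~\ref{thm:main} then contains that result, with $\jb{t-|x|}^{-1}$ in place of $\jb{t-|x|}^{-3/4}$. We make no claim about more slowly decaying data.
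\end{remark}

Small solutions of 3D wave--Klein-Gordon systems were studied in \cite{Geor90,Kata}. For null interactions in 2D we refer to \cite{Dong,DMY,DW,IS,Stingo,Zhang}, and in 1D to \cite{Zhao}; all these works assume that both fields are small. Results with one large field are known in 3D, for the Maxwell--Klein-Gordon system \cite{FWY,KWY}, and for the Klein-Gordon--Zakharov and Dirac--Klein-Gordon systems by Cai, Dong, Li and Zhao \cite{CDLZ}. The last paper is the closest to ours, and it also tracks the dependence on $K$. We are not aware of an earlier global result for \eqref{sys} with a field of arbitrary size.

\subsection{Comparison between the two regimes}
In 2D the top-order energy inequality for \eqref{sys} has a coefficient of size $t^{-1}$. For small data this causes a harmless growth $t^\delta$. On a background of size $K$ the exponent grows with $K$, and no fixed number of vector fields absorbs it.

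For a large wave, the dangerous interaction occurs near the light cone, and a ghost weight with a large parameter controls it. For a large Klein-Gordon field it occurs inside the cone, and one has to use the oscillation of $v$. Oscillation helps only after a time $K^C$. Before that, the energy inequality allows a growth $\exp(C\int_1^{K^C}Kt^{-1}\d t)=\exp(CK\log K)$. The proof of Theorem~\ref{thm:blow}(iii) shows that growth of this order does occur.

\subsection{New ingredients}
The first ingredient is a pair of linear estimates on large backgrounds, with growth $t^\delta$ for a fixed $\delta$ (Propositions~\ref{prop:A} and~\ref{prop:B}). The second of them rests on an oscillatory operator bound which covers the resonant decay of a massive particle into two massless ones. Next, we sum the expansion of $Q_0$ used in \cite{DMY} to an exact conservation law. For the blow-up, we follow a parametric instability through a polynomial number of periods of a dispersing Klein-Gordon field.

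Several tools are taken from earlier work. The ghost weight is due to Alinhac \cite{Alinhac}. The splitting of $w$ into a free wave and a divergence comes from \cite{Kata}, and the normal form in Lemma~\ref{lem:Pw} is the one used in \cite{DMY}. Induction on the number of vector fields for a large field appears in \cite{CDLZ}. The exponential substitutions are variants of Nirenberg's transformation; a related one is used in \cite{Zhao}. Section~\ref{sec:blow} uses Agmon-type weights and the rank-one argument behind the avalanche principle of \cite{GS}.

\subsection{Organisation}
Section~\ref{sec:pre} fixes the notation and recalls standard estimates. Section~\ref{sec:lin} treats the linearized equations. Theorems~\ref{thm:main} and~\ref{thm:blow} are proved in Sections~\ref{sec:proof} and~\ref{sec:blow}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Indices are raised with $\eta={\rm diag}(-1,1,1)$, $r=|x|$, and $\|\cdot\|$ is the $L^2$ norm in space. We put
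\[
\Omega=x_1\partial_2-x_2\partial_1,\quad H_i=t\partial_i+x_i\partial_t,\quad S=t\partial_t+x^i\partial_i,\quad G_i=\partial_i+\tfrac{x_i}r\partial_t .
\]
We write $\Gamma^I$ for ordered products of $\partial_\alpha,\Omega,H_i$, and
\[
|f|_k=\sum_{|I|\le k}|\Gamma^If|,\qquad \|f\|_k=\big\||f|_k\big\|.
\]
Recall that $|\partial f|_k\approx\sum_{|I|\le k}|\partial\Gamma^If|$. The letter $Q$ denotes any constant linear combination of null forms. Fix $\delta=1/20$ and $n=N-5$. For $m\in\{0,1\}$ let $\cE_m(t,f)=\int(|\partial f|^2+mf^2)\,\d x$ and
\begin{align*}
\cX_m[f](t)&=\cE_m(0,f)^{\frac12}+\sup_{s\le t}\jb{s}^{-\delta}\int_0^s\|(-\Box+m)f\|\,\d\tau,\\
\cG_m[f](t)&=\sup_{s\le t}\jb{s}^{-\delta}\Big(\cE_m(s,f)+\int_0^s\!\!\int\frac{|Gf|^2+mf^2}{\jb{\tau-r}^{3/2}}\,\d x\,\d\tau\Big)^{\frac12},\\
\cP_0^k[f](t)&=\sup_{s\le t,\,x}\jb{s}^{\frac12}\big(|f|_{k+1}+\jb{s-r}|\partial f|_k\big),\\
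\cP_1^k[f](t)&=\sup_{s\le t,\,x}\jb{s+r}|f|_k .
\end{align*}
In Sections~\ref{sec:pre}--\ref{sec:proof}, solutions are smooth and compactly supported in space.

\subsection{Estimates on commutators and null forms}
The fields $\Gamma$ commute with $\Box$, and $\Gamma Q(f,g)-Q(\Gamma f,g)-Q(f,\Gamma g)$ is again a null form in $(f,g)$; see \cite{Sogge}. Hence $\Gamma^IQ(f,g)-Q(\Gamma^If,g)$ is a sum of null forms in $(\Gamma^Jf,\Gamma^Lg)$ with $|J|<|I|$ and $|J|+|L|\le|I|$. The same holds with the roles of $f$ and $g$ exchanged.

\begin{lemma}
We have
\begin{gather}
|Q(f,g)|\lesssim|Gf||\partial g|+|\partial f||Gg|,\qquad \jb{t+r}|Gf|\lesssim|f|_1+\jb{t-r}|\partial f|,\label{null1}\\
\jb{t+r}|Q(f,g)|\lesssim\big(|f|_1+\jb{t-r}|\partial f|\big)|g|_1,\label{null2}\\
\jb{t-r}|\partial\partial f|\lesssim|\partial f|_1+\jb{t+r}|\Box f|.\label{KS}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is standard. The second follows from $rG_i=H_i+(r-t)\partial_i$ and $tG_i=H_i+\frac{x_i}r(t-r)\partial_t$, and the two together give \eqref{null2}.

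Estimate \eqref{KS} is of Klainerman--Sideris type \cite{KS}. With $e=x/r$, the fields $\Omega$ and $H_i$ give $(t+r)|e^\perp\cdot\nabla\partial f|\lesssim|\partial f|_1$. Let $f_0=\partial_t^2f$, $f_1=e^i\partial_i\partial_tf$ and $f_2=e^ie^j\partial_i\partial_jf$. Then $tf_1+rf_0$, $tf_2+rf_1$ and $(t+r)(f_2-f_0-\Box f)$ are $O(|\partial f|_1)$. Solving for $(t^2-r^2)f_j$ gives \eqref{KS}.
\end{proof}

\begin{lemma}\label{lem:div}
Let $h(v)=\int_0^ve^{C_1\tau}\d\tau$ and $B^{\alpha\beta}=C_1\eta^{\alpha\beta}+C_1^{\beta\alpha}-C_1^{\alpha\beta}$. Every solution of \eqref{sys} satisfies
\[
-\Box w=\partial_\alpha F^\alpha,\qquad F^\alpha=h(v)B^{\alpha\beta}\partial_\beta w .
\]
\end{lemma}

\begin{proof}
Since $\cQ_1=B^{\alpha\beta}\partial_\alpha v\partial_\beta w$, we get $\partial_\alpha F^\alpha=h'(v)\cQ_1+C_1h(v)\Box w=(h'-C_1h)\cQ_1=\cQ_1$.
\end{proof}

\subsection{Global Sobolev inequality}
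We use the inequality
\begin{equation}\label{sob}
|f(t,x)|\lesssim\jb{t}^{-\frac12}\|f(t)\|_3
\end{equation}
of \cite{Geor92}, in the form stated in \cite[Section 2.3]{DMY}. Applying it to the factor of lower order gives
\begin{equation}\label{prod}
\big\||f|_j|g|_l\big\|\lesssim\jb{t}^{-\frac12}\|f\|_N\|g\|_N\qquad\text{if }j,l\le N,\ j+l\le N+1 .
\end{equation}

\subsection{Estimates on 2D linear wave and Klein-Gordon equations}
Let $q=q(r-t)$ with $q(\sigma)=\int_{-\infty}^\sigma\jb{\tau}^{-3/2}\d\tau$. For $\lambda>0$ we have the ghost weight identity
\begin{multline}\label{ghost}
\frac{\d}{\d t}\int e^{\lambda q}(|\partial f|^2+mf^2)+\lambda\int e^{\lambda q}q'(|Gf|^2+mf^2)\\
=2\int e^{\lambda q}\partial_tf\,(-\Box+m)f .
\end{multline}
With $\lambda=1$ it gives $\cG_m[f]\lesssim\cX_m[f]$.

\begin{lemma}
We have
\begin{equation}\label{border}
\jb{t}^{-\delta}\int_0^t\big(\|Q(f,g)\|+\|g\,\partial f\|\big)\d s\lesssim\min\big(\cG_0[f]\,\cP_1^1[g],\ \cP_0^0[f]\,\cG_1[g]\big).
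\end{equation}
\end{lemma}

\begin{proof}
The first bound is immediate. For the second, \eqref{null1} gives
\[
|Q(f,g)|+|g\partial f|\lesssim\cP_0^0[f]\big(\jb{s}^{-\frac32}|\partial g|+\jb{s}^{-\frac12}\jb{s-r}^{-1}(|Gg|+|g|)\big).
\]
Apply the Cauchy--Schwarz inequality on each dyadic time interval and sum.
\end{proof}

A free wave $W$ with data $\vec W_0=(W_0,W_1)$ satisfies
\begin{gather*}
\|W\|\lesssim\|W_0\|+\log^{\frac12}(2+t)\|W_1\|_{L^1\cap L^2},\\
|W|\lesssim\jb{t}^{-\frac12}(\|W_0\|_{W^{2,1}}+\|W_1\|_{W^{1,1}});
\end{gather*}
see \cite[Section 2.4]{DMY}. Apply this to $\Gamma^IW$ and $S\Gamma^IW$, and use $\jb{t-r}|\partial f|\lesssim|Sf|+|f|_1$. We obtain
\begin{equation}\label{freewave}
\cP_0^n[W]+\jb{t}^{-\delta}\big\||W|_N+\jb{t-r}|\partial W|_{N-1}\big\|\lesssim\|\vec W_0\|_{\rm W}.
\end{equation}
For the Klein-Gordon equation we use Georgiev's estimate \cite{Geor92} (see \cite[Section 2.5]{DMY}),
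\begin{equation}\label{geor}
\jb{t+r}|f|\lesssim\big\|\jb{x}^2|f|_5(0)\big\|+\sup_{s\le t}\jb{s}^\delta\big\|\jb{s+r}|(-\Box+1)f|_4\big\|,
\end{equation}
and the standard dispersive estimate
\begin{equation}\label{disp}
\|e^{\pm it\jb{D}}g\|_{L^\infty}\lesssim\jb{t}^{-1}\|g\|_{W^{3,1}} .
\end{equation}

\section{Linear equations on a large background}\label{sec:lin}

In this section $K\ge2$, and for a solution $\psi$ with source $f$ we write
\[
\mathcal F_m(t)=\cE_m(0,\psi)^{\frac12}+\sup_{s\le t}\jb{s}^{-\delta}\int_0^s\|f\|\,\d\tau .
\]
Summing over dyadic intervals shows that $\int_0^t\jb{s}^{-\delta/2}\|f\|\,\d s\lesssim\jb{t}^{\delta/2}\mathcal F_m(t)$.

\subsection{A large wave}

\begin{proposition}\label{prop:A}
Assume $\cP_0^0[w]\le K$ and $|\Box w|\le K\jb{t}^{-3/2}$. If $(-\Box+1)\psi=\cQ_2(w,\psi)+f$, then $\cX_1[\psi]\le\exp(CK^\vartheta)\mathcal F_1$.
\end{proposition}

\begin{proof}
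Let $c=C_2/2$ and $\tilde\psi=e^{cw}\psi$. Since $Q_{\alpha\beta}(w,w)=0$,
\[
(-\Box+1)\tilde\psi=C_2^{\alpha\beta}Q_{\alpha\beta}(w,\tilde\psi)+\mathcal V\tilde\psi+e^{cw}f,\qquad \mathcal V=-c\Box w-c^2Q_0(w,w).
\]
By \eqref{null2}, $|Q_0(w,w)|\lesssim|Gw||\partial w|\lesssim K^2\jb{t+r}^{-1}\jb{t}^{-1}\jb{t-r}^{-1}$, where we also used \eqref{null1}. Hence $|\mathcal V|\lesssim K\jb{t}^{-3/2}(1+Kq')$.

Take $\lambda\ge K$ and write $\|g\|_\lambda=\|e^{\lambda q/2}g\|$. Integrate the divergence of $\frac xre^{\lambda q}q'g^2$ over $\R^2$. Since ${\rm div}\frac xr\ge0$ and $|q''|\le2q'$, we get the Hardy inequality
\[
\|\lambda q'g\|_\lambda\le2\|g\|_\lambda+2\|\nabla g\|_\lambda .
\]
Let $E=\|\partial\tilde\psi\|_\lambda^2+\|\tilde\psi\|_\lambda^2$ and $E'_{\rm g}=\int e^{\lambda q}q'(|G\tilde\psi|^2+\tilde\psi^2)$. The Hardy inequality gives $\|\mathcal V\tilde\psi\|_\lambda\lesssim K\jb{t}^{-3/2}E^{1/2}$.

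If $\vartheta=1$, the term $C_2^{\alpha\beta}Q_{\alpha\beta}$ is absent and we take $\lambda=K$. If $\vartheta=2$, then by \eqref{null1} its contribution to \eqref{ghost} is at most
\[
CK\jb{t}^{-\frac32}E+CK\jb{t}^{-\frac12}(EE'_{\rm g})^{\frac12}\le CK\jb{t}^{-\frac32}E+\tfrac\lambda2E'_{\rm g}+CK^2\lambda^{-1}\jb{t}^{-1}E,
\]
and we take $\lambda$ to be a large multiple of $K^2$. In both cases
\[
\tfrac{\d}{\d t}E+E'_{\rm g}\le\big(\delta\jb{t}^{-1}+CK\jb{t}^{-\frac32}\big)E+e^{C\lambda}\|f\|E^{\frac12}.
\]
Gronwall's inequality yields $\cG_1[\tilde\psi]\le e^{C\lambda}\mathcal F_1$. The same bound holds for $\psi$ because $|w|+|\partial w|\le K$. We conclude with \eqref{border}.
\end{proof}

\subsection{A large Klein-Gordon field}

\begin{lemma}\label{lem:osc}
Let $\Lambda\ge2$, let $g\in L^1$ have Fourier support in $\{|p|\le\Lambda\}$, and let $\sigma_0,\sigma_1,\sigma_2\in\{\pm1\}$. Regard $e^{i\sigma_0t\jb{D}}g$ as a multiplication operator. For $1\le T\le t_1\le t_2\le2T$,
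\[
\Big\|\int_{t_1}^{t_2}e^{i\sigma_1t|D|}\big(e^{i\sigma_0t\jb{D}}g\big)e^{i\sigma_2t|D|}\d t\Big\|_{L^2\to L^2}\lesssim\Lambda^CT^{-\frac1{100}}\|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Reductions. Write $g=g*g_0$, where $\hat g_0$ is a constant multiple of $\beta(p/\Lambda)$ and $\beta$ is a fixed bump function supported in $|p|\le2$. By translation invariance we may take $g=g_0$. The integrand then has norm $O(\Lambda^3/T)$ by \eqref{disp}. At the cost of an error $O(\Lambda^3T^{-1/100})$, we replace the indicator function of $[t_1,t_2]$ by $\zeta(t/T)$, where ${\rm supp}\,\zeta\subset[\frac12,3]$ and $\|\zeta\|_{C^{10}}\lesssim T^{1/10}$. After a reflection, it suffices to show that the kernel
\[
\beta\Big(\frac{\xi+\xi'}\Lambda\Big)\int\zeta(t/T)e^{it\Phi}\d t,\qquad\Phi=\sigma_0\jb{\xi+\xi'}+\sigma_1|\xi|+\sigma_2|\xi'|,
\]
defines an operator of norm $O(\Lambda^CT^{-1/4}\|\zeta\|_{C^{10}})$.

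On any region where $|\Phi|\gtrsim\Lambda^{-1}$, two integrations by parts and Schur's test give the bound $\Lambda^4T^{-1}\|\zeta\|_{C^2}$. This covers the cases $\sigma_1=-\sigma_2$ and $\sigma_0=\sigma_1=\sigma_2$, and the region $|\xi|+|\xi'|\ge10\Lambda$ in the remaining case. By conjugation, we are left with $\Phi=\jb{\xi+\xi'}-|\xi|-|\xi'|$ and a smooth cutoff to $|\xi|+|\xi'|\le20\Lambda$.

\smallskip
\textbf{Step 2.} Separation of variables. Let $\varphi$ be the angle between $\xi$ and $\xi'$, and let $d=\jb{\xi+\xi'}+|\xi|+|\xi'|\in[1,C\Lambda]$. Then
\[
d\,\Phi=1-|\xi||\xi'|\sigma(\varphi),\qquad\sigma(\varphi)=4\sin^2(\varphi/2).
\]
Substitute $t=d\tau$. The new amplitude is a smooth function of $\xi,\xi',|\xi|,|\xi'|$ and $\tau/T$. It is supported in $c/\Lambda\le\tau/T\le3$, and its $C^{10}$ norm is $O(\Lambda^C\|\zeta\|_{C^{10}})$. Expand it as a Fourier integral in the first six scalar variables. Each exponential is a unimodular function of $\xi$ times one of $\xi'$, so it does not affect operator norms. It therefore suffices to prove the bound $O(\Lambda^CT^{-1/4})$ for the kernel
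\[
\beta_1(|\xi||\xi'|)\,m\big(|\xi||\xi'|\sigma(\varphi)\big),\qquad m(y)=\int z(\tau/T)e^{i\tau(1-y)}\d\tau .
\]
Here $\beta_1$ is a standard cutoff to $[0,C\Lambda^2]$, $\|z\|_{C^2}\le1$ and ${\rm supp}\,z\subset[c/\Lambda,3]$. Note that $|m(y)|\lesssim T\jb{T(y-1)}^{-2}$, and that $m=m_1'$ with $\|m_1\|_{L^1}\lesssim\Lambda^3/T$.

\smallskip
\textbf{Step 3.} In the coordinates $(\log|\xi|,\arg\xi)$ this operator is a convolution composed with a reflection. Its norm is the supremum over $\nu\in\R$ and $l\in\mathbb Z$ of
\[
\Big|\int_0^{2\pi}\!\!\int_0^\infty\beta_1(\rho)\,m(\rho\sigma(\varphi))\rho^{i\nu}e^{il\varphi}\,\d\rho\,\d\varphi\Big| .
\]
Inserting a smooth cutoff $\beta_2(\rho\sigma)$ to $|\rho\sigma-1|\le\frac12$ produces an error $O(\Lambda^2/T)$. With $y=\rho\sigma$, the integral becomes
\[
\int\beta_2(y)m(y)y^{i\nu}I(y)\,\d y,\qquad I(y)=\int_0^{2\pi}\beta_1(y/\sigma)\sigma^{-1-i\nu}e^{il\varphi}\d\varphi .
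\]
On the support we have $\sigma\gtrsim\Lambda^{-2}$, so $|I|+|I'|\lesssim\Lambda^2$. If $|\nu|\le T^{1/2}$, we use $m=m_1'$ and integrate by parts to get $O(\Lambda^5T^{-1/2})$. If $|\nu|\ge T^{1/2}$, we use $|(\log\sigma)''|=2/\sigma\ge\frac12$. Van der Corput's lemma gives $|I|\lesssim\Lambda^2|\nu|^{-1/2}\le\Lambda^2T^{-1/4}$, and $\|m\|_{L^1}\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:B}
There is $c_0>0$, independent of $K$, with the following property. Let $V$ be a free Klein-Gordon field whose data have ${\rm KG}$ norm at most $K$, and assume $|\partial(v-V)|\le c_0\jb{t}^{-1}$. If $-\Box\psi=\cQ_1(\psi,v)+f$, then $\cX_0[\psi]\le\exp(CK\log K)\mathcal F_0$.
\end{proposition}

\begin{proof}
Let $\mathcal U(t)$ be the free wave group, acting unitarily on the $L^2$ space of pairs $(\partial_t\psi,\nabla\psi)$. It is a combination of $e^{\pm it|D|}$ with bounded Fourier multipliers as coefficients. The profile $y=\mathcal U(-t)\partial\psi$ solves $y'=A(t)y+\tilde f$ with $\|\tilde f\|=\|f\|$. Here $A(t)$ is the conjugate by $\mathcal U(t)$ of multiplication by a matrix linear in $\partial v$.

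Each component of $\partial V$ is a sum of terms $e^{\pm it\jb{D}}g$ with $\|g\|_{W^{4,1}}\lesssim K$. Write $A=A_0+A_1$, where $A_0$ comes from a smooth projection of $V$ to frequencies at most $\Lambda=K/c_0$. By \eqref{disp},
\[
\|A_0(t)\|\lesssim K\jb{t}^{-1},\qquad\|A_1(t)\|\lesssim(c_0+K/\Lambda)\jb{t}^{-1}\lesssim c_0\jb{t}^{-1}.
\]
By Lemma~\ref{lem:osc}, $R(t)=\int_t^\infty A_0(s)\d s$ exists, and $\|R(t)\|\le c_0/K$ for $t\ge T_1=K^C$. On $[0,T_1]$, Gronwall's inequality loses a factor $\exp(CK\log K)$. For $t\ge T_1$,
\[
(y+Ry)'=A_1y+\tilde f+R(Ay+\tilde f)=O\big(c_0\jb{t}^{-1}\|y\|+\|f\|\big),
\]
and $\|y+Ry\|\approx\|y\|$. For $c_0$ small we obtain
\[
\|y(t)\|\le e^{CK\log K}\jb{t}^{\frac\delta2}\Big(\|y(0)\|+\int_0^t\jb{s}^{-\frac\delta2}\|f\|\,\d s\Big)\lesssim e^{CK\log K}\jb{t}^\delta\mathcal F_0(t).
\]
Since $\|\cQ_1(\psi,v)\|\lesssim K\jb{t}^{-1}\|y\|$, the proposition follows.
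\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Bootstrap setting}
By density and local well-posedness, it suffices to treat data in $C_c^\infty$. Define
\begin{gather*}
X_w^k=\sum_{|I|\le k}\cX_0[\Gamma^Iw],\qquad X_w=X_w^N,\qquad P_w=\cP_0^n[w],\\
Y_w(t)=\sup_{s\le t}\jb{s}^{-\frac14}X_w(s),\qquad Z_w=a+X_w+P_w .
\end{gather*}
Define $X_v^k,X_v,P_v,Y_v,Z_v$ in the same way, using $\cX_1$, $\cP_1^n$ and $b$. These functions are continuous and nondecreasing in $t$. The subscripts $\La$ and $\Sm$ denote the large and the small field: $(\La,\Sm)=(w,v)$ in case (A), and $(v,w)$ in case (B). The norms of their data are $a_\La$ and $a_\Sm$. The bootstrap assumption is
\begin{equation}\label{boot}
Z_\La\le C_0K,\qquad Z_\Sm\le M^{-C'},
\end{equation}
where $C_0$, $C'$ and $C_*$ are chosen large, in this order. Implied constants in $\lesssim$ do not depend on these three. We write $A\preceq B$ for $A\le M^CB$, where the exponent may depend on $C_0$ but not on $C'$, $C_*$ or $K$. Thus $Z_w+Z_v+e^{CK}\preceq1$.

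Let $V$ be the free Klein-Gordon field with data $\vec v_0$. By \eqref{geor}, $\cP_1^n[V]\lesssim b$. By Lemma~\ref{lem:div},
\begin{equation}\label{split}
w=W+\partial_\alpha\Psi^\alpha,
\end{equation}
where $-\Box\Psi^\alpha=F^\alpha$ with zero data, and $W$ is the free wave with data $(w_0,w_1-F^0(0))$.

At $t=0$ we express time derivatives through the equations. Each nonlinear term that appears contains a factor coming from $\vec w_0$ and a factor coming from $\vec v_0$, and the latter absorbs the weights. Hence
\begin{equation}\label{init}
\begin{gathered}
Z_w(0)\lesssim a+K^Cab,\qquad Z_v(0)\lesssim b+K^Cab,\\
\big\|\jb{x}^2|v-V|_N(0)\big\|+\|\partial\Psi(0)\|_N+\|(0,F^0(0))\|_{\rm W}\preceq ab .
\end{gathered}
\end{equation}
In particular, \eqref{boot} holds strictly at $t=0$.

Since $N/2\le n$, every factor except one in the chain rule for $\Gamma^Ih(v)$ is bounded by $P_v$. So for $k\le N$,
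\begin{equation}\label{hv}
|h(v)-v|_k\preceq\jb{t}^{-1}|v|_k,\qquad|F|_k\preceq\sum_{j+l\le k}|\partial w|_j|v|_l .
\end{equation}

\subsection{Estimates on the nonlinear terms}
Throughout this subsection we assume \eqref{boot}.

\begin{lemma}
If $|J|=j$, $|L|=l$ and $j+l\le N$, then
\begin{equation}\label{top}
\jb{t}^{-\delta}\int_0^t\big(\|Q(\Gamma^Jw,\Gamma^Lv)\|+\|\Gamma^Lv\,\partial\Gamma^Jw\|\big)\d s\lesssim X_w^jP_v+P_wX_v^l .
\end{equation}
Moreover, $\|\partial\Psi\|_N\preceq\jb{t}^\delta Z_wZ_v$.
\end{lemma}

\begin{proof}
Either $l\le n-1$, or $j\le5\le n$. Use the first bound in \eqref{border} in the former case and the second in the latter. The bound on $\Psi$ follows from \eqref{top}, \eqref{init}, \eqref{hv} and the energy inequality.
\end{proof}

\begin{lemma}\label{lem:Pv}
We have
\begin{equation}\label{weighted}
\big\|\jb{t+r}|Q(w,v)|_{N-1}\big\|\preceq\jb{t}^{-\frac12+2\delta}Z_wX_v,
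\end{equation}
and $\cP_1^n[v-V]\preceq Z_w(b+Y_v)$.
\end{lemma}

\begin{proof}
By \eqref{null2}, we must estimate $(|w|_{j+1}+\jb{t-r}|\partial w|_j)|v|_{l+1}$ in $L^2$ for $j+l\le N-1$. If $j\le n$, its norm is $O(\jb{t}^{-1/2+\delta}P_wX_v)$.

If $j>n$, then $l+1\le4$. By \eqref{split} and \eqref{KS},
\[
|w|_N+\jb{t-r}|\partial w|_{N-1}\lesssim|W|_N+\jb{t-r}|\partial W|_{N-1}+|\partial\Psi|_N+\jb{t+r}|F|_{N-1}.
\]
By \eqref{hv} and $\jb{t+r}\lesssim\jb{t}\jb{t-r}$,
\[
\jb{t+r}|F|_{N-1}\preceq P_v|\partial w|_{N-1}+\jb{t}^{\frac12}P_w|v|_{N-1}.
\]
We multiply the very last term by $|v|_4\le P_v\jb{t}^{-1}$. All the other terms have $L^2$ norm $\preceq\jb{t}^\delta Z_w$, by \eqref{freewave} and the previous lemma. We multiply them by $|v|_4\lesssim\jb{t}^{-1/2+\delta}X_v$, which follows from \eqref{sob}. This proves \eqref{weighted}.

The second claim follows from \eqref{geor} applied to $\Gamma^I(v-V)$ with $|I|\le n$, from \eqref{init}, and from $-\frac12+3\delta\le-\frac14$.
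\end{proof}

\begin{lemma}\label{lem:Pw}
We have $P_w\le Ca+M^{C}Z_v(a+Y_w)$, where the first constant is independent of $C_0$.
\end{lemma}

\begin{proof}
Let $\widetilde\Psi^\alpha=\Psi^\alpha+vB^{\alpha\beta}\partial_\beta w$. From \eqref{sys},
\[
-\Box\widetilde\Psi^\alpha=B^{\alpha\beta}\big((h(v)-v)\partial_\beta w+\cQ_2\,\partial_\beta w+v\,\partial_\beta\cQ_1-2Q_0(\partial_\beta w,v)\big).
\]
By \eqref{null2} and \eqref{KS},
\[
|Q_0(\partial w,v)|_{N-1}\lesssim\sum_{j+l\le N-1}\big(\jb{t}^{-1}|\partial w|_{j+1}+|\cQ_1|_j\big)|v|_{l+1}.
\]
Thus \eqref{prod} and \eqref{hv} give
\[
\|\Box\widetilde\Psi\|_{N-1}\preceq\jb{t}^{-\frac12}\Big(\big(\jb{t}^{-1}\|v\|_N+\|\cQ_2\|_N\big)\|\partial w\|_N+\|v\|_N\|\cQ_1\|_N\Big).
\]
By the definition of $X_w$ and $X_v$, the integral of the right side over $\{s\le t:\jb{s}\approx T\}$ is $O(T^{-1/4+2\delta}X_v(t)Y_w(t))$. This is summable over dyadic $T$. Also $\|v\partial w\|_N\lesssim X_vY_w$ by \eqref{prod}. The energy inequality and \eqref{init} now give
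\[
\|\partial\Psi\|_{N-1}\preceq Z_v(a+Y_w).
\]
Since $n+4=N-1$, estimates \eqref{sob}, \eqref{freewave} and \eqref{split} yield the asserted bound for $\jb{t}^{1/2}|w|_{n+1}$. Finally, by \eqref{KS} and \eqref{hv},
\[
\jb{t-r}|\partial\partial\Psi|_n\preceq|\partial\Psi|_{n+1}+P_v|w|_{n+1},
\]
and both terms on the right are $\preceq\jb{t}^{-1/2}Z_v(a+Y_w)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
\

\textbf{Step 1.} The large field. Estimates \eqref{init}, \eqref{top} and Lemmas~\ref{lem:Pv} and~\ref{lem:Pw} give
\[
Z_\La\le C_{\rm lin}a_\La+M^CZ_\Sm Z_\La,
\]
with $C_{\rm lin}$ independent of $C_0$. Take $C_0\ge4C_{\rm lin}$ and then $C'$ large. We get $Z_\La\le2C_{\rm lin}a_\La\le C_0K/2$.

\smallskip
\textbf{Step 2.} The linear estimates. In case (A), $|\Box w|\lesssim P_wP_v\jb{t}^{-3/2}$, so Proposition~\ref{prop:A} applies with $CC_0K$ in place of $K$. In case (B), Lemma~\ref{lem:Pv} gives $\cP_1^n[v-V]\le c_0$ for $C'$ large, so Proposition~\ref{prop:B} applies.

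Apply $\Gamma^I$ with $|I|\le k$ to the equation of the small field. We obtain the equation of the relevant proposition, with a source $f_I$ made of null forms in which at most $k-1$ vector fields fall on the small field. Therefore
\begin{equation}\label{ind}
X_\Sm^k(t)\preceq a_\Sm+\sum_{|I|\le k}\sup_{s\le t}\jb{s}^{-\delta}\int_0^s\|f_I\|\,\d\tau ,
\end{equation}
and $f_I=0$ when $k=0$.

\smallskip
\textbf{Step 3.} A rough bound. In each term of $f_I$, put the large field in $L^\infty$ if it carries at most $N-3$ vector fields. Otherwise the small field carries at most $k-8$ of them, and we put it in $L^\infty$. By \eqref{sob}, $\|f_I\|\lesssim\jb{t}^{2\delta}X_\La X_\Sm^{k-1}$. Induction on $k$ in \eqref{ind} gives
\begin{equation}\label{rough}
X_\Sm(t)\preceq a_\Sm\jb{t}^{2N}.
\end{equation}

\textbf{Step 4.} The small field. If we use \eqref{top} in \eqref{ind} instead, we get $X_\Sm^k\preceq a_\Sm+P_\Sm+X_\Sm^{k-1}$. By induction and Lemmas~\ref{lem:Pv} and~\ref{lem:Pw},
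\[
Z_\Sm\le M^{C''}(a_\Sm+Y_\Sm)
\]
for some $C''$ independent of $C'$. For any $T_0\ge1$, \eqref{rough} implies
\[
Y_\Sm(t)\le M^CT_0^{2N}a_\Sm+T_0^{-1/4}Z_\Sm(t).
\]
The choice $T_0=(2M^{C''})^4$ gives $Z_\Sm\preceq a_\Sm$. For $C_*$ large this improves \eqref{boot}.

\smallskip
Hence \eqref{boot} holds as long as the solution exists. It bounds $\partial w$ and $\partial v$ in $L^\infty$, so the solution is global. The bounds $Z_w\preceq a$ and $Z_v\preceq b$ contain \eqref{decay}. By \eqref{weighted}, $\int_t^\infty\|\cQ_j\|_{N-1}\d s\preceq ab\jb{t}^{-2/5}$, and Duhamel's formula gives the scattering statement. \qed

\section{Proof of Theorem~\ref{thm:blow}}\label{sec:blow}

Replacing $(w,v)$ by $(C_2w,C_1v)$, we may assume $C_1=C_2=1$. It is enough to construct data whose norms satisfy the stated bounds up to constant factors.

\subsection{Proof of (i) and (ii)}
The forms $Q_{\alpha\beta}$ vanish on functions of $t$ alone. Take the constant data $(w_0,w_1,v_0,v_1)=(0,-\alpha,0,-\beta)$ with $\alpha,\beta>0$. Then $w'=-\alpha e^{-v}$, and $z=-v$ solves $z''+z=\alpha(e^z)'$. For $t\le1$, $z'$ stays positive and
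\[
z'=\beta\cos t+\alpha\int_0^t\cos(t-s)(e^z)'\,\d s\ge\tfrac12\big(\beta+\alpha(e^z-1)\big).
\]
If $\{\alpha,\beta\}=\{K,e^{-K/3}\}$ and $K$ is large, then
\[
2\int_0^\infty\frac{\d z}{\beta+\alpha(e^z-1)}=\frac{2\log(\alpha/\beta)}{\alpha-\beta}<1,
\]
so $z$ blows up before $t=1$. Multiply the data by a fixed cutoff equal to $1$ for $|x|\le2$. Finite speed of propagation gives (i) and (ii).

\subsection{The setting for (iii)}
From now on $\cQ_1=\cQ_2=Q_0$. Given a free Klein-Gordon field $V$, put
\[
\omega=e^w-1,\qquad u=w-v+V.
\]
As long as $\omega>-1$, system \eqref{sys} is equivalent to
\begin{equation}\label{sys2}
\Box\omega+Q_0(V-u,\omega)=0,\qquad(-\Box+1)u=\log(1+\omega).
\end{equation}
We shall construct a radial solution for which $\omega$ is forced to reach $-1$.

Inside the light cone write $(t,x)=sy$, with $y$ on the unit hyperboloid $\HH$. Let $\rho$ be the distance from $y$ to $(1,0,0)$. Below, $\nabla$, $\Delta$ and $\|\cdot\|$ refer to $\HH$, and $|Df|=|f_s|+|\nabla f|$. We have
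\[
\Box=-s^{-2}\partial_ss^2\partial_s+s^{-2}\Delta,\qquad Q_0(f,g)=-f_sg_s+s^{-2}\nabla f\cdot\nabla g,
\]
and $\Delta=H_1^2+H_2^2-\Omega^2$. The operator $\cL=(-\Delta)^{1/2}$ has spectrum $[\frac12,\infty)$. We write $Z^I$ for words in $\Omega,H_1,H_2$. These fields commute with $\Box$, $\partial_s$ and $\Delta$, and obey the Leibniz rule for $Q_0$.

Let $0<\gamma\le1/2000$ be a constant to be fixed at the end, and let $K$ be large depending on $\gamma$. Put
\[
\bar s=K^{1/1000},\qquad\mu_*=K^{1/100},\qquad V_0=K\frac{\cos s}s,\qquad\phi=V_0+\log s .
\]
On $[K^\gamma,\bar s]$ the critical points of $\phi$ are close to the multiples of $\pi$, and $|\phi'|$ is comparable to $K/s$ times the distance to them. Enumerate them as $s_0<s_1<\cdots$, starting from a local maximum $s_0\in[K^\gamma,K^\gamma+7]$. Set
\[
\Pi(s)=\exp\Big(\frac12\int_{s_0}^s|\phi'|\Big),\qquad\Pi_j=\frac{\Pi(s_{j+1})}{\Pi(s_j)},\qquad\Theta=\Pi e^{-V_0/2}.
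\]
The function $\Theta$ is nondecreasing, because $\Pi e^{-\phi/2}$ is. With absolute constants,
\begin{equation}\label{Pi}
\log\big(\Pi(s')/\Pi(s)\big)\approx K\log(s'/s)\qquad\text{for }s'-s\ge10 .
\end{equation}

Let $\chi_0,\chi_1,\chi$ be radial cutoffs on $\HH$ of Gevrey class $2$, with values in $[0,1]$. We take $\chi_0\ne0$ supported in $\rho\le1$; $\chi_1$ equal to $1$ for $\rho\le4$ and supported in $\rho\le5$; and $\chi$ compactly supported and equal to $1$ for $\rho\le6$. Define
\[
V(t,x)=\frac K{2\pi}\int_{\R^2}\sin(t\jb{p}-x\cdot p)\,\chi(\jb{p},p)\frac{\d p}{\jb{p}},\qquad U=V_0+\chi_1(V-V_0).
\]
Then $V$ is a radial free Klein-Gordon field whose data have norm $O(K)$.

\begin{lemma}\label{lem:V}
For $s\in[s_0,\bar s]$, all $I$ and some constant $R$,
\begin{gather}
|V_s|\le K\frac{|\sin s|}s+\frac{CK}{s^2},\qquad|Z^IV|+|DZ^IV|\le C_I\frac Ks,\label{V1}\\
|Z^I(U-V_0)|+|DZ^I(U-V_0)|\le K^{-100}R^{|I|}|I|!^2.\label{V2}
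\end{gather}
\end{lemma}

\begin{proof}
The measure $\d p/\jb{p}$ is the volume form of $\HH$. Polar coordinates around $y$ give
\[
V=K\int_1^\infty\sin(sz)\,\bar\chi(y,z)\,\d z,
\]
where $\bar\chi(y,z)$ is the mean of $\chi$ over the circle of center $y$ and radius ${\rm arcosh}\,z$. Up to sign, $Z^IV$ is given by the same formula with $Z^I\chi$ in place of $\chi$. The circular mean is a smooth even function of the radius, so $|\partial_z^m\bar\chi|\lesssim_mz^{-m}\|\chi\|_{C^{2m}}$. Its support in $z$ lies in an interval of the form $[z_0,Cz_0]$, and $\bar\chi(y,1)=\chi(y)$. Two integrations by parts give \eqref{V1}.

If $\rho\le5$, then $\bar\chi=1$ near $z=1$. The only boundary term is then $V_0$, and we may integrate by parts any fixed number $m$ of times. Since $\|Z^I\chi\|_{C^{2m}}\le C_mR^{|I|}|I|!^2$, taking $m$ large in terms of $\gamma$ gives \eqref{V2}.
\end{proof}

If $\Box f+Q_0(A,f)=g$, the densities $\mathsf k=s^3e^Af_s^2$ and $\mathsf p=se^A|\nabla f|^2$ satisfy
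\begin{equation}\label{hypE}
\partial_s(\mathsf k+\mathsf p)=(A_s+s^{-1})(\mathsf p-\mathsf k)+2s\,{\rm div}(e^Af_s\nabla f)-2s^3e^Af_sg .
\end{equation}
We write $e[f]^2=\int_\HH(\mathsf k+\mathsf p)$ for the choice $A=V_0$.

\subsection{The parametric resonance}
For $A=V_0$ and $g=0$, the vector
\[
\z=e^{V_0/2}\big(s^{\frac32}f_s,\ s^{\frac12}\cL f\big),\qquad\|\z\|=e[f],
\]
solves, at the spectral value $\mu$ of $\cL$,
\begin{equation}\label{ode}
\z'=\begin{pmatrix}-\phi'/2&-k\\k&\phi'/2\end{pmatrix}\z,\qquad k=\frac\mu s .
\end{equation}
Let $T_j=T_j(\mu)$ be the propagator from $s_j$ to $s_{j+1}$. Then $\det T_j=1$, and $\|T_j\|\le\Pi_j$ for every $\mu$.

\begin{lemma}\label{lem:T}
For $\frac12\le\mu\le\mu_*$ we have $|T_0(1,0)|\ge\frac12\Pi_0$ and
\begin{equation}\label{aval}
|T_{j+1}T_j\z|\ge\tfrac12K^{-3}\Pi_{j+1}|T_j\z|-K^{-100}\Pi_j\Pi_{j+1}|\z| .
\end{equation}
\end{lemma}

\begin{proof}
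With $\z=(e^{-\phi/2}p,e^{\phi/2}q)$, equation \eqref{ode} reads $p'=-ke^\phi q$, $q'=ke^{-\phi}p$. This system is invariant under $(p,q,\phi)\mapsto(q,-p,-\phi)$. So we may assume that $\phi$ decreases on $I=[s_j,s_{j+1}]$ and increases on $I'=[s_{j+1},s_{j+2}]$. On each of these intervals $|\phi(s)-\phi(s')|\gtrsim(K/\bar s)|s-s'|^2$, and $|\phi''|\lesssim K/s$. Hence, with integrals over either interval,
\[
\iint k(s)k(s')e^{-|\phi(s)-\phi(s')|}\lesssim\mu_*^2(\bar s/K)^{\frac12}\ll1,\qquad\int ke^{\pm\phi}\ge2K^{-1}\max e^{\pm\phi}.
\]

Start from $(p,q)=(1,0)$ at $s_j$. On $I$,
\[
p(s)=1-\iint_{s_j<s''<s'<s}k(s')k(s'')e^{\phi(s')-\phi(s'')}p(s''),
\]
so $|p-1|\le\frac13$. This gives the claim on $T_0$, and also $q(s_{j+1})\ge K^{-1}e^{-\phi(s_{j+1})}$. On $I'$,
\[
q(s)=q_0(s)-\iint_{s_{j+1}<s''<s'<s}k(s')k(s'')e^{\phi(s'')-\phi(s')}q(s''),
\]
where $q_0(s)=q(s_{j+1})+p(s_{j+1})\int_{s_{j+1}}^ske^{-\phi}$ is positive and increasing. Therefore $q\ge\frac23q_0\ge\frac23q(s_{j+1})$ on $I'$, and $-p(s_{j+2})\ge K^{-2}\Pi_{j+1}^2-2$. In terms of $\z$, this shows that
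\[
\|T_{j+1}T_j\|\ge K^{-3}\Pi_j\Pi_{j+1}.
\]

In particular $\sigma=\|T_j\|\ge K^{-3}\Pi_j$. Since $\det T_j=1$, the matrix $T_j$ is within $1/\sigma$ of a rank-one matrix of norm $\sigma$. Let the unit vector $\mathbf e$ span the range of the latter. The last display forces $|T_{j+1}\mathbf e|\ge\frac12K^{-3}\Pi_{j+1}$. Consequently
\[
|T_{j+1}T_j\z|\ge\tfrac12K^{-3}\Pi_{j+1}|T_j\z|-2\Pi_{j+1}|\z|/\sigma .
\]
As $\Pi_j\ge\exp(K^{0.99})$, we obtain \eqref{aval}.
\end{proof}

Let $\theta$ be the radial solution of
\[
\Box\theta+Q_0(U,\theta)=0,\qquad\theta(s_0)=0,\qquad\theta_s(s_0)=c_\theta\chi_0,
\]
where $c_\theta$ is chosen so that $e[\theta](s_0)=1$. Put $\ell_\pm=\partial_s\pm s^{-1}\partial_\rho$.

\begin{lemma}\label{lem:theta}
For $|I|\le4$ and $s\in[s_0,\bar s]$,
\begin{equation}\label{loc}
\|DZ^I\theta\|\lesssim\Theta,\qquad\|DZ^I\theta\|_{L^2(\rho\ge2)}\lesssim e^{-K/\log^5K}\Theta .
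\end{equation}
Moreover, for a suitable sign of $c_\theta$, there are $s_*\in[\bar s-10,\bar s]$ and an interval $J\subset[K^{-1/10},3]$ of length $K^{-1/10}$ such that
\begin{align}
-\ell_\pm\theta&\ge K^{-5\bar s}\Theta(s_*)&&\text{on }\{s_*\}\times J,\label{trig1}\\
-\ell_\pm V&\ge K^{0.99}&&\text{on }[s_*,s_*+K^{-1/2}]\times J.\label{trig2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Upper bounds. For $\kappa\ge0$ let $e_\kappa$ be the energy $e$ with the extra weight $e^{2\kappa(\rho-1)}$ in the integrand. We use \eqref{hypE} with $A=V_0$. The divergence term contributes at most $(4\kappa/s)\sqrt{\mathsf k\mathsf p}$, and
\[
\phi'(\mathsf p-\mathsf k)+(4\kappa/s)\sqrt{\mathsf k\mathsf p}\le\big(\phi'^2+4\kappa^2/s^2\big)^{\frac12}(\mathsf k+\mathsf p).
\]
So, apart from the source, $e_\kappa$ grows at most like $\Pi^{(\kappa)}=\exp\big(\frac12\int_{s_0}^s(\phi'^2+4\kappa^2/s^2)^{1/2}\big)$.

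The source for $Z^I\theta$ is $-Z^IQ_0(U-V_0,\theta)$. We estimate it by \eqref{V2}, the Leibniz rule and the inequality $\sum_j\binom mjj!^2(m-j)!^2\le3\,m!^2$. Apply Gronwall's inequality to
\[
\max_{|I|\le m}\frac{e_\kappa[Z^I\theta]}{R^{|I|}|I|!^2\,\Pi^{(\kappa)}},
\]
with $R$ large enough to account for the data. We obtain, uniformly in $I$ and $\kappa$,
\begin{equation}\label{gev}
e_\kappa[Z^I\theta]\lesssim R^{|I|}|I|!^2\,\Pi^{(\kappa)}.
\end{equation}
The case $\kappa=0$ gives the first bound in \eqref{loc}. Next take $\kappa=K/\log^4K$. Since $\sqrt{\alpha^2+\beta^2}-\alpha\le\beta^{3/2}\alpha^{-1/2}$ for $\alpha,\beta>0$,
\[
\log\big(\Pi^{(\kappa)}/\Pi\big)\lesssim\kappa^{\frac32}K^{-\frac12}\sum_js_j^{-1}\lesssim\kappa/\log K .
\]
This gives the second bound in \eqref{loc}.

Let $\z$ now be the vector associated with $\theta$, and let $P$ be the spectral projection onto $\cL\le\mu_*$. Applying \eqref{gev} with $\kappa=0$ to $\Delta^m\theta$ gives $\|\cL^{2m}\z\|\lesssim(Cm^2)^{2m}\Pi$. With $m$ a small multiple of $\mu_*^{1/2}$,
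\begin{equation}\label{tail}
\|\cL^3(1-P)\z\|\lesssim\exp(-cK^{1/200})\Pi\le K^{-4\bar s-100}\,\Pi .
\end{equation}

\textbf{Step 2.} The lower bound. Put $\z_j=\z(s_j)$. We claim that
\begin{equation}\label{lower}
\|\z_{j+1}\|\ge K^{-4}\Pi_j\|\z_j\| .
\end{equation}
By \eqref{V2} and Duhamel's formula, $\|\z_{j+1}-T_j\z_j\|\le K^{-99}\Pi_j\|\z_j\|$. For $j=0$ the claim follows from \eqref{tail} and the first part of Lemma~\ref{lem:T}.

Suppose that it holds up to $j$. Then $\|\z_j\|\ge K^{-4\bar s}\Pi(s_j)$, so \eqref{tail} gives $\|(1-P)\z_j\|\le K^{-99}\|\z_j\|$. Applying \eqref{aval} to $P\z_j$ in the spectral representation, we get
\[
\|\z_{j+2}\|\ge\tfrac12K^{-3}\Pi_{j+1}\|\z_{j+1}\|-K^{-90}\Pi_j\Pi_{j+1}\|\z_j\|\ge K^{-4}\Pi_{j+1}\|\z_{j+1}\| .
\]
This proves \eqref{lower}.

\smallskip
\textbf{Step 3.} Choice of $s_*$ and $J$. Consider the last interval $[s_j,s_{j+1}]\subset[s_0,\bar s]$ on which $\phi$ decreases. There \eqref{hypE} gives
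\[
\frac{\d}{\d s}\log\frac{e[\theta]^2}{\Pi^2}=-2|\phi'|\frac{\int\mathsf p}{e[\theta]^2}+O(K^{-100}).
\]
By \eqref{lower}, the logarithm drops by at most $8\log K$ across this interval. On the middle third, $-\phi'\gtrsim K/\bar s$. So at some $s_*$ in the middle third, $\int\mathsf p\le K^{-4/5}\int\mathsf k$. The displayed identity also shows that $e[\theta]\ge\frac12K^{-4\bar s}\Pi$ at $s_*$. Estimate \eqref{trig2} follows from \eqref{V2}, because $U=V$ for $\rho\le4$.

Let $\nu=\|\theta_s(s_*)\|$, so that $\nu\ge K^{-4\bar s-1}\Theta(s_*)$. By \eqref{tail} and the Sobolev embedding on $\HH$, at $s=s_*$,
\[
\|\nabla\theta_s\|_{L^\infty}\lesssim\mu_*^3\nu,\qquad s^{-1}\|\nabla\theta\|_{L^\infty}\lesssim\mu_*^2K^{-\frac25}\nu .
\]
By \eqref{loc}, $|\theta_s(s_*,\rho_0)|\gtrsim\nu$ for some $\rho_0\le2$. Choose the sign of $c_\theta$ so that this value is negative. Then \eqref{trig1} holds on $J=[\rho_0+K^{-1/10},\rho_0+2K^{-1/10}]$.
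\end{proof}

\subsection{Estimates on the nonlinear terms}
Set
\[
\varepsilon=e^{-K^{1/10}}/\Theta(s_*),\qquad\tau(s)=\varepsilon\Theta(s).
\]
By \eqref{Pi}, there is an absolute constant $c_1>0$ such that
\begin{equation}\label{eps}
\varepsilon\le e^{-c_1K\log K},\qquad\tau(s)\le e^{-c_1K}\quad\text{for }s\le0.9\bar s .
\end{equation}
We prescribe on the hyperboloid $s=s_0$ the data
\begin{equation}\label{hypdata}
(\omega,\omega_s,u,u_s)=(0,\varepsilon c_\theta\chi_0,0,0).
\end{equation}

\begin{lemma}\label{lem:nl}
Any smooth solution of \eqref{sys2}, \eqref{hypdata} on $s_0\le s\le s_*$ satisfies
\[
|\omega|+|u|+|Du|\le1,\qquad-\ell_\pm\omega\ge e^{-K^{1/5}}\qquad\text{on }\{s_*\}\times J .
\]
\end{lemma}

\begin{proof}
Let $V^\sharp=U+\zeta(s/\bar s)(V-U)$, where $0\le\zeta\le1$ is smooth, equal to $1$ below $0.8$ and to $0$ above $0.9$. Then $V^\sharp=V$ if $s\le0.8\bar s$ or $\rho\le4$. The speed of propagation in $\rho$ is $1/s$, so the causal past of $\{s_*\}\times J$ lies in this set. We may therefore replace $V$ by $V^\sharp$ in \eqref{sys2}.

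By Lemma~\ref{lem:V}, for $s\le0.9\bar s$,
\[
|V_s^\sharp+s^{-1}|\le|\phi'|+CKs^{-2},\qquad|V^\sharp-V_0|\lesssim K/s_0 .
\]
For $s\ge0.9\bar s$ both error terms can be replaced by $K^{-100}$. Put $\|f\|_*=\sum_{|I|\le4}\|DZ^If\|$. Let $\mathcal B(s)=\exp(CK/s_0)$ for $s\le0.9\bar s$, and $\mathcal B=1$ afterwards. If $\Box f+Q_0(V^\sharp,f)=g$ with zero data at $s_0$, then
\begin{equation}\label{linsharp}
\frac{\|f(s)\|_*}{\Theta(s)}\le K^C\int_{s_0}^s\frac{\mathcal B(s')}{\Theta(s')}\sum_{|I|\le4}\|Z^Ig(s')\|\,\d s' .
\end{equation}
Indeed, at order zero this is \eqref{hypE} with $A=V^\sharp$. The commutators with $Z^I$ are of lower order and have coefficients $O(K)$. Induction on $|I|$, together with the fact that $\mathcal B$ is nonincreasing, gives the general case.

The difference $\tilde\omega=\omega-\varepsilon\theta$ has zero data, and its source is
\[
g=Q_0(u,\omega)-\varepsilon Q_0(V^\sharp-U,\theta).
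\]
Suppose $\|\tilde\omega\|_*\le\tau$ on some interval starting at $s_0$. Then $\|\omega\|_*\lesssim\tau$ by \eqref{loc}. The Sobolev and Poincar\'e inequalities on $\HH$ give $|f|+|Df|\lesssim\sum_{|I|\le2}\|DZ^If\|$. The energy $\int_\HH(u_s^2+s^{-2}|\nabla u|^2+u^2)$ is nonincreasing for the free Klein-Gordon equation. As $\tau$ is nondecreasing and tiny, we obtain $\|u\|_*\le K^C\tau$.

Since $V^\sharp-U$ is supported in $\rho\ge4$, \eqref{loc} now gives
\[
\sum_{|I|\le4}\|Z^Ig\|\le K^C\tau\big(\tau+e^{-K/\log^5K}\big).
\]
By \eqref{eps} and $K/s_0\le K^{1-\gamma}$, we have $\mathcal B\,(\tau+e^{-K/\log^5K})\le2e^{-K^{1/10}}$ on $[s_0,s_*]$. Thus \eqref{linsharp} yields
\[
\|\tilde\omega\|_*\le K^Ce^{-K^{1/10}}\tau .
\]
By continuity this holds up to $s_*$, where $\tau=e^{-K^{1/10}}$. The lemma follows from \eqref{trig1}, because $\bar s\log K\ll K^{1/10}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:blow}}
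\

\textbf{Step 1.} The data at $t=0$. Fix a smooth radial function $t_1\ge1$ with $\sup|\nabla_xt_1|<1$, equal to $\jb{x}$ for $|x|\le2$ and constant for large $|x|$. The surfaces
\[
\Sigma_\sigma=\{t=\sigma t_1(x/s_0)\},\qquad0\le\sigma\le s_0,
\]
are uniformly spacelike. The surface $\Sigma_{s_0}$ coincides with $\{s=s_0\}$ near the support of \eqref{hypdata}. Extend these data by zero to $\Sigma_{s_0}$ and solve \eqref{sys2} backward.

By \eqref{disp}, $|\partial^jV|\lesssim_jK\jb{\sigma}^{-1}$ on $\Sigma_\sigma$. As long as $(\omega,u)$ stays small, the standard energy inequality bounds its $H^{N+1}$ norm by
\[
K^C\varepsilon\exp\Big(C\int_0^{s_0}\big(1+K\jb{\sigma}^{-1}\big)\d\sigma\Big)\le\varepsilon\exp(C_3\gamma K\log K),
\]
where $C_3$ is independent of $\gamma$. We now fix $\gamma$ with $C_3\gamma\le c_1/2$. By \eqref{eps}, the solution remains small and reaches $t=0$. There it is smooth, radial and supported in $|x|\lesssim s_0$. The corresponding data for $w=\log(1+\omega)$ and $v=V+w-u$ satisfy
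\[
\|\vec w_0\|_{\rm W}\le e^{-\frac{c_1}4K\log K},\qquad\|\vec v_0\|_{\rm KG}\lesssim K .
\]

\textbf{Step 2.} Blow-up. Suppose that these data have a global solution. It is smooth and radial, and $1+\omega=e^w>0$ everywhere. By uniqueness and finite speed of propagation it satisfies \eqref{hypdata}, so Lemma~\ref{lem:nl} applies.

Let $\rho_1$ be the midpoint of $J$, let $s^*=s_*+K^{-1/2}$, and consider the characteristic triangle
\[
\mathcal T=\{s_*\le s\le s^*,\ |\rho-\rho_1|\le\log(s^*/s)\}\subset[s_*,s^*]\times J .
\]
For radial functions on $\mathcal T$,
\begin{gather*}
-\Box f=\ell_\mp\ell_\pm f+O(K^{\frac1{10}})(|\ell_+f|+|\ell_-f|),\\
Q_0(f,g)=-\tfrac12(\ell_+f\,\ell_-g+\ell_-f\,\ell_+g).
\end{gather*}
Put $a_\pm=-\ell_\pm\omega$ and $a_0=e^{-K^{1/5}}$. As long as $a_\pm>0$ and $|\ell_\pm u|\le K^{1/2}$ in $\mathcal T$, equations \eqref{sys2} and \eqref{trig2} give
\begin{equation}\label{coop}
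\ell_\mp a_\pm\ge K^{0.9}(a_++a_-).
\end{equation}
Hence $a_\pm\ge a_0$ and $\omega\le1$ there. Along a characteristic ending at time $s'$, the positivity of $1+\omega$ at the endpoint implies $1+\omega\ge a_0(s'-s)$. So along any such characteristic
\[
\int|\log(1+\omega)|\,\d s\lesssim K^{-\frac12}\big(K^{\frac15}+\log K\big)\le1 .
\]
Integrating the equation for $u$ along characteristics gives $|u|+|\ell_\pm u|\lesssim1$. By continuity, \eqref{coop} holds on all of $\mathcal T$.

It follows that $a_\pm\ge a_0\exp(K^{0.9}(s-s_*))$. Since $\omega_s=-\frac12(a_++a_-)$,
\[
\omega(s^*,\rho_1)\le1-K^{-0.9}e^{-K^{1/5}}\big(e^{K^{2/5}}-1\big)<-1 .
\]
This contradicts $1+\omega>0$ and proves (iii). \qed

\end{document}
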